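\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large Closure and commutability for hard-core entropies and the free-volume equation of state of hard discs and hard spheres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that for hard discs ($d=2$) and hard spheres ($d=3$) the thermodynamic limit commutes with geometric linearization at close packing. If the volume per particle is $(1+\delta)^d$ times its minimal value, the entropy per particle equals $d\log\delta+\kappa$ up to a positive power of $\delta$. Here $\kappa$ is the specific entropy of the polytope of linearized contact constraints, which for $d=3$ is maximized over Barlow stackings. No crystalline order is assumed. It follows that the free-volume equation of state, derived by Salsburg and Wood in 1962 for finitely many particles, is asymptotically exact in infinite volume. The proof carries a closure principle for $\Gamma$-limits over from minimal energies to entropies.
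\end{abstract}

\tableofcontents

\section{Introduction}

Effective theories in mechanics and statistical physics often involve two limits: the system becomes large, and it approaches a ground state. It is usually easier to linearize first, whereas the physical question asks for the opposite order. An old instance is the system of hard discs or hard spheres near the close-packing density $\rho_c$. Free-volume theory predicts that its pressure $p$ satisfies
\begin{equation}\label{eq:eos}
  \frac{p}{\rho\,k_BT}\sim\frac{d}{1-\rho/\rho_c}\qquad\text{as }\rho\nearrow\rho_c .
\end{equation}
Salsburg and Wood \cite{SW} derived this law for a fixed number of particles, using that the configurations near a jammed packing form, to first order, a polytope; see also Stillinger and Salsburg \cite{SS}. Their error terms depend on the number of particles, and the passage to infinite volume was left open. Hoover \cite{Hoover} obtained bounds for parallel squares and cubes, and Fisher \cite{Fisher} showed how convexity turns bounds on the free energy into bounds on the pressure. The polytope picture underlies the numerical comparison of the different stackings of the hard-sphere crystal at close packing \cite{MH,RS,Elser}. The obstacle to its justification is that below $\rho_c$ an infinite system may contain vacancies, dislocations and grain boundaries, so that there is no lattice about which to linearize. The high-density result of Ga\'al \cite{Gaal}, for example, concerns an ensemble from which such defects are excluded. We are not aware of an earlier proof of \eqref{eq:eos} for unrestricted discs or spheres in infinite volume.

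Our aim is to show that the two limits commute. We prove that the infinite-volume entropy per particle, at $(1+\delta)^d$ times the close-packing volume, is
\begin{equation}\label{eq:main}
  d\log\delta+\kappa+O\big(\delta^{1/200}|\log\delta|\big),\qquad d=2,3,
\end{equation}
where $\kappa$ is the infinite-volume entropy of the polytope model. The law \eqref{eq:eos} follows, with an algebraic error term.

The strategy comes from the $\Gamma$-closure theorem of Jesenko and Schmidt \cite{JS}, which has its origin in work of Braides \cite{Braides} and extends a commutability theorem of M\"uller and Neukamm \cite{MN} to multi-well energies. Its principle is that two families of functionals have nearby limits as soon as their densities are close on bounded sets of gradients. A G\r{a}rding type inequality, in place of pointwise coercivity, allows one to discard the region where the gradient is large. We prove an entropic counterpart. The thermodynamic limit takes the place of homogenization (a point of view developed for elastic lattice models in \cite{KL}), the Barlow stackings are the wells, and the hard-core constraint is close to its linearization on bounded sets of rescaled displacements.

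Two further ingredients are needed. The first is a G\r{a}rding inequality with the sharp constant, which bounds the gaps between neighbouring particles by the excess volume of the whole packing. For $d=3$ we extract it from Hales' computer-assisted proofs of the Kepler conjecture \cite{H05,H12,H17}. The second is the equivalence of free and periodic boundary conditions in the polytope model, uniformly in the stacking. For this we adapt the averaging argument behind the cell formula of convex homogenization \cite{Marcellini}.

Section \ref{sec:closure} introduces the two models and proves the closure estimate, Theorem \ref{theo:closure}, from two geometric statements. In Section \ref{sec:appl} we deduce \eqref{eq:main} and \eqref{eq:eos} as Theorems \ref{theo:commute} and \ref{theo:eos}. The geometric statements are proved in Section \ref{sec:garding}. The appendix contains the results we quote on densest packings and two auxiliary lemmas.

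\section{A closure result for entropies}\label{sec:closure}

Throughout, $d\in\{2,3\}$, and $C,c>0$ depend only on $d$ unless stated otherwise. Lebesgue measure in any dimension is written $|\cdot|$. A \emph{packing} is a subset of $\R^d$, or of a large torus $\T_\Lambda=\R^d/\Lambda\Z^d$, whose points have mutual distances at least $1$. It is \emph{saturated} if no point can be added. We identify packings in $\T_\Lambda$ with their periodic lifts. The minimal volume per particle is $v_c=\sqrt3/2$ for $d=2$ and $v_c=1/\sqrt2$ for $d=3$. Thus the \emph{excess volume}
\[ \E(Y):=\Lambda^d-v_c\,\#Y \]
of a packing $Y\subset\T_\Lambda$ is non-negative. We put $v_\delta:=v_c(1+\delta)^d$.

\subsection{The two models and the closure theorem}

The configuration integral and the entropy per particle of the hard-core system are
\[ Z(N,\Lambda):=\frac1{N!}\Big|\big\{y\in\T_\Lambda^N:\ |y_i-y_j|\ge1\text{ for }i\ne j\big\}\Big|,
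   \qquad s(v):=\lim_{\substack{N\to\infty\\ \Lambda^d/N\to v}}\frac1N\log Z(N,\Lambda). \]
For $v>v_c$ the limit exists and is finite, and $s$ is concave and non-decreasing, see \cite[Chapter 3]{Ruelle}. (The periodic integral lies between those of cubes of side $\Lambda-1$ and $\Lambda$.) The one-sided derivatives of $s$ are the values of $p/k_BT$.

Let $a_1=e_1$ and $a_2=\frac12(e_1+\sqrt3e_2)$. For a \emph{stacking} $\sigma\in\{\pm1\}^\Z$ and $i\in\Z^d$ define
\[ x(i)=x_\sigma(i):=\sum_{\alpha<d}i_\alpha a_\alpha+h_{i_d},\qquad h_0=0,\quad
   h_{k+1}-h_k=\begin{cases}a_2,&d=2,\\ \frac{\sigma_k}3(a_1+a_2)+\sqrt{2/3}\,e_3,&d=3.\end{cases} \]
For $d=2$ the stacking plays no role. A \emph{tight packing} is an isometric image of some $x_\sigma(\Z^d)$, that is, a triangular lattice or a Barlow packing. A \emph{bond} is a pair $b=\{i,j\}$ with $|x(i)-x(j)|=1$. We will use the following elementary facts, where $z:=3(d-1)$.

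\begin{itemize}
\item[(T1)] Each index cube $i+\{0,1\}^d$ corresponds to a rhombus made of two unit triangles, or to a rhombohedron made of one regular octahedron and two regular tetrahedra. We call these pieces \emph{tiles}. The bonds are the edges of the tiles, and each belongs to two triangles, or to two tetrahedra and two octahedra. All other distances are at least $\sqrt2$, and all squared distances lie in $\frac13\Z$.
\item[(T2)] Call the componentwise minimum of $i$ and $j$ the \emph{base} of the bond $\{i,j\}$. Every index is the base of exactly $z$ bonds.
\item[(T3)] The $2z$ unit vectors $\xi$ from a site to its neighbours, its \emph{kissing configuration}, satisfy $\sum\xi=0$ and $\sum\xi\otimes\xi=\frac{2z}dI$. For $d=3$ the kissing configuration in the layer $k$ is of \emph{fcc type} if $\sigma_{k-1}=\sigma_k$ and of \emph{hcp type} otherwise.
\end{itemize}

The \emph{linearized gap} of a displacement $u:\Z^d\to\R^d$ on the bond $b=\{i,j\}$ is
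\[ g_b(u):=\big(u(i)-u(j)\big)\cdot\big(x(i)-x(j)\big). \]
It equals $1$ for $u=x$ and vanishes for \emph{infinitesimal rigid motions} $u=Wx+q$ with $W$ skew. For $y=x+\delta u$ we have
\begin{equation}\label{eq:lin}
  \delta g_b(u)\le|y(i)-y(j)|-1\le\delta g_b(u)+\tfrac12\delta^2|u(i)-u(j)|^2 .
\end{equation}
If $\sigma$ is $\ell$-periodic and $u$ is $\ell\Z^d$-periodic, then (T3) gives for every matrix $A$
\begin{equation}\label{eq:sum}
  \sum_{b\text{ with base in }\{0,\dots,\ell-1\}^d}g_b(Ax+u)=\frac zd\,\ell^d\tr A .
\end{equation}

\begin{definition}
For an $\ell$-periodic stacking $\sigma$ and $A\in\R^{d\times d}$ let $K_\ell(\sigma,A)\subset\R^{d(\ell^d-1)}$ be the set of $\ell\Z^d$-periodic $u$ with $u(0)=0$ and $g_b(Ax+u)\ge0$ for all bonds $b$. The \emph{linearized entropy} is
\[ \kappa_\ell:=\ell^{-d}\log\,\sup\big\{|K_\ell(\sigma,A)|:\ \sigma\ \ell\text{-periodic},\ A=A^T,\ \tr A=d\big\}. \]
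\end{definition}

\begin{theo}[Entropy closure]\label{theo:closure}
There are $\ell_0$ and $C$ such that for all integers $\ell\ge\ell_0$ and all $0<\delta\le\ell^{-200}$
\[ -C\,\frac{\log\ell}{\ell}\ \le\ s(v_\delta)-d\log\delta-\kappa_\ell\ \le\ C\,\frac{|\log\delta|}{\ell}. \]
\end{theo}

\begin{remark}\label{rem:basic}
\begin{enumerate}
\item Only the symmetric part of $A$ enters $K_\ell(\sigma,A)$. By scaling, every $A$ with $\tr A>0$ therefore satisfies
\begin{equation}\label{eq:hom}
  |K_\ell(\sigma,A)|\le\Big(\frac{\tr A}d\Big)^{d(\ell^d-1)}e^{\ell^d\kappa_\ell}.
\end{equation}
\item If $A=A^T$, $\tr A=d$ and $u\in K_\ell(\sigma,A)$, then
\begin{equation}\label{eq:bounded}
  |A|\le C\ell^d\qquad\text{and}\qquad\max|u|\le C\ell^{d+1}.
\end{equation}
Indeed, by \eqref{eq:sum} and Lemma \ref{lem:rigid}, $Ax+u$ is within $C\ell^{d+1}$ of some $Wx+q$ on $\{0,\dots,\ell\}^d$. Evaluating at $0,\ell e_1,\dots,\ell e_d$, where $u$ vanishes, gives $|q|\le C\ell^{d+1}$ and $|A-W|\le C\ell^d$, and \eqref{eq:bounded} follows. Since $K_\ell(\sigma,I)$ contains all admissible periodic $u$ with $|u|\le\frac12$, we obtain $-C\le\kappa_\ell\le C\log\ell$ for $\ell\ge2$.
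\end{enumerate}
\end{remark}

The proof of Theorem \ref{theo:closure} uses two geometric statements, which are established in Section \ref{sec:garding}.

\begin{definition}
Two sets are \emph{$t$-close on $U$} if every point of either set that lies in $U$ has distance at most $t$ from the other set. A point $y$ of a packing $Y$ is \emph{$t$-regular} if $Y$ is $t$-close to a tight packing on the ball $B(y,10)$.
\end{definition}

\begin{theo}[G\r{a}rding inequality]\label{theo:garding}
There is $t_0>0$ such that the following holds for every saturated packing $Y\subset\T_\Lambda$ and every $0<t\le t_0$.
\begin{itemize}
\item[(i)] At most $C\E(Y)/t$ points of $Y$ are not $t$-regular.
\item[(ii)] Summing over all unordered pairs of $t$-regular points with $1\le|y-y'|<1.1$,
\[ \sum\big(|y-y'|-1\big)\le(1+Ct)\,\frac{z}{d\,v_c}\,\E(Y). \]
\end{itemize}
\end{theo}

\begin{prop}[Mesoscopic order]\label{prop:meso}
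Let $Y$ be a saturated packing, $r\ge C$ and $r^2t\le c$. If all points of $Y$ in $B(q,21r)$ are $t$-regular, then $Y$ is $Cr^2t$-close to a tight packing on $B(q,r)$.
\end{prop}

\subsection{Free boundary values in the linearized model}

A block cut out of a hard-core configuration obeys no boundary condition. We show that this freedom does not increase the specific entropy. From now on $\ell$ is large, $L:=\ell^{16}$ and $\mathcal B:=\{0,\dots,L-1\}^d$. For an arbitrary stacking $\sigma$ and $\theta\ge0$ let
\[ K^{\rm free}(\sigma,\theta):=\Big\{u:\mathcal B\to\R^d:\ |u|\le L^6,\ \ g_b(u)\ge0\text{ for }b\subset\mathcal B,\ \ \sum_{b\subset\mathcal B}g_b(u)\le z\theta L^d\Big\}. \]

\begin{prop}\label{prop:free}
For all $\sigma$ and $0\le\theta\le L^7$,
\[ L^{-d}\log|K^{\rm free}(\sigma,\theta)|\le\kappa_\ell+d\log\Big(\theta+\frac1\ell\Big)+C\,\frac{\log\ell}\ell . \]
\end{prop}

The packing is invariant only under the \emph{horizontal} index shifts $e_\alpha$, $\alpha<d$. The next lemma shows that averaging in these directions is enough. For a box $Q=j+\{0,\dots,H\}^d$ of side $H$ we write $Q^+:=j+\{-2,\dots,H+2\}^d$.

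\begin{lemma}\label{lem:flat}
Let $Q$ be a box of side $H\ge\ell$ and $u:Q^+\to\R^d$. Put
\[ G:=\sum_{b\subset Q^+}|g_b(u)|,\qquad G':=\sum_{\alpha<d}\ \sum_{b,\,b+e_\alpha\subset Q^+}|g_{b+e_\alpha}(u)-g_b(u)|,\qquad\eps:=H^{-d-1}G+HG'. \]
On every box $D\subset Q$ of side $\ell$ there is a function of the form $\varphi(i)=\sum_{\alpha<d}i_\alpha p_\alpha+q(i_d)$, with $p_\alpha,q(i_d)\in\R^d$, such that $|u-\varphi|\le C\ell^2\eps$ on $D$.
\end{lemma}

\begin{proof}
We regard $u$ as a function of the site $x$. Let $a=a_1$ if $d=2$ and $a\in\{a_1,a_2,a_2-a_1\}$ if $d=3$, and put $v_a(x):=u(x+a)-u(x)$. On the box obtained by enlarging $Q$ by one layer we have $\sum_b|g_b(v_a)|\le2G'$. By Lemma \ref{lem:rigid}, $|v_a-r_a|\le CHG'$ there, for some $r_a=W_ax+q_a$ with $W_a$ skew.

Now $a\cdot v_a(x)$ is the gap of $u$ on the bond from $x$ to $x+a$. Hence the mean of $|a\cdot r_a|$ over $Q$ is at most $C(H^{-d}G+HG')$. The mean over $Q$ of the modulus of an affine function of $x$ is at least $cH$ times the modulus of its gradient, as one sees by comparing sites first within a layer and then in layers $\lfloor H/2\rfloor$ apart. Thus
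\begin{equation}\label{eq:Wa}
  |W_aa|\le C\eps .
\end{equation}
For $d=2$ this means $|W_{a_1}|\le C\eps$. For $d=3$ we use the identities
\[ v_{a_2}(x)=v_{a_1}(x)+v_{a_2-a_1}(x+a_1),\qquad v_{a_1}(x+a_2)-v_{a_1}(x)=v_{a_2}(x+a_1)-v_{a_2}(x). \]
They show that $W_{a_2-a_1}=W_{a_2}-W_{a_1}$ and $W_{a_1}a_2=W_{a_2}a_1$ up to errors $C\eps$. Together with \eqref{eq:Wa} for the three vectors $a$, this gives $|W_{a_\alpha}a_\beta|\le C\eps$ for $\alpha,\beta\in\{1,2\}$. A skew $3\times3$ matrix is determined by its restriction to a plane, so $|W_{a_\alpha}|\le C\eps$.

In both cases $v_{a_\alpha}$ is therefore within $C\ell\eps$ of a constant $p_\alpha$ on $D$. Summing along horizontal paths proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
We may assume that the convex set $K:=K^{\rm free}(\sigma,\theta)$ has positive volume. Let $\bar u\in K$ be its centroid. For a box $D$ of side $\ell$ let $\partial D$ consist of the indices on its faces. Let $P_D(\varphi)$ be the convex set of functions on $D\setminus\partial D$ whose extension by $\varphi|_{\partial D}$ has non-negative gaps on all bonds in $D$.

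\smallskip\noindent
Step 1: Slicing and averaging. Put $H:=\ell^3$ and $M:=\ell^{15}$. Consider the boxes $Q=j+\{0,\dots,H\}^d$, $j\in H\Z^d$, with $Q^+\subset\{0,\dots,L-M\}^d$. Subdivide them into boxes of side $\ell$ and call the resulting family $\mathcal D$. Then
\begin{equation}\label{eq:count}
  (1-C/\ell)L^d\le\ell^d\,\#\mathcal D\le L^d .
\end{equation}
Let $\tau\in\{0,\dots,M-1\}^{d-1}\times\{0\}$. All but $CL^d/\ell$ indices of $\mathcal B$ are interior to one of the boxes $D+\tau$, $D\in\mathcal D$. Applying Lemma \ref{lem:section} to the projection onto the values at the remaining indices, and using $|u|\le L^6$, we find
\[ \log|K|\le CL^d\,\frac{\log\ell}\ell+\sum_{D\in\mathcal D}\log|P_{D+\tau}(\bar u)| . \]
Let $\tilde u$ be the mean over $\tau$ of the functions $\bar u(\cdot+\tau)$. The Minkowski mean of the sets $P_{D+\tau}(\bar u)$, shifted back to $D$, lies in $P_D(\tilde u)$. Averaging over $\tau$ and using the Brunn--Minkowski inequality, we obtain
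\begin{equation}\label{eq:slice}
  \log|K|\le CL^d\,\frac{\log\ell}\ell+\sum_{D\in\mathcal D}\log|P_D(\tilde u)| .
\end{equation}

\noindent
Step 2: The averaged boundary values. The gaps of $\tilde u$ are non-negative, and their sum is at most $z\theta L^d$. By telescoping, the sum of $|g_{b+e_\alpha}(\tilde u)-g_b(\tilde u)|$ is at most $2z\theta L^d/M$ for each $\alpha<d$. Lemma \ref{lem:flat} provides functions $\varphi_D$ with $|\tilde u-\varphi_D|\le\eps_D$ on $D$, where
\begin{equation}\label{eq:mean1}
  \frac1{\#\mathcal D}\sum_D\eps_D\le C\ell^2\theta\Big(\frac1H+\frac{H^{d+1}}M\Big)\le\frac{C\theta}\ell .
\end{equation}
For $D=j+\{0,\dots,\ell\}^d$ let $\theta_D$ be the mean gap of $\tilde u$ over the $z\ell^d$ bonds with base in $j+\{0,\dots,\ell-1\}^d$. These families of bonds are disjoint, so by \eqref{eq:count}
\begin{equation}\label{eq:mean2}
  \frac1{\#\mathcal D}\sum_D\theta_D\le(1+C/\ell)\,\theta .
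\end{equation}

\noindent
Step 3: Comparison with a periodic polytope. Fix $D$ and shift the indices and the origin so that $D=\{0,\dots,\ell\}^d$ and $x(0)=0$. Replace $\sigma$ by the periodic extension of $\sigma_0,\dots,\sigma_{\ell-1}$, which changes nothing in $D$. Write $\varphi_D(i)=\sum_{\alpha<d}i_\alpha p_\alpha+q(i_d)$ and define $A$ by $Aa_\alpha=p_\alpha$ and $Ah_\ell=q(\ell)-q(0)$. Then $\varphi_D-Ax-q(0)$ depends only on $i_d$ and vanishes for $i_d\in\{0,\ell\}$. It is thus the restriction of a periodic function, and \eqref{eq:sum} gives $\tr A/d\le\theta_D+2\eps_D$. Put
\[ A':=A+(2\eps_D+1/\ell)I . \]
Let $u\in P_D(\tilde u)$, extended by $\tilde u$ on $\partial D$. Let $\psi$ be periodic, with $|\psi|\le1/(2\ell)$, and zero at $0$ and in the interior of $D$. Then
\[ u-\tilde u+\varphi_D-Ax-q(0)+\psi \]
extends periodically. It belongs to $K_\ell(\sigma,A')$, because every bond has a periodic translate in $D$. There are at most $d\ell^{d-1}$ free values of $\psi$. By Fubini's theorem and \eqref{eq:hom},
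\[ \log|P_D(\tilde u)|\le\ell^d\kappa_\ell+d(\ell^d-1)\log\Big(\theta_D+4\eps_D+\frac1\ell\Big)+C\ell^{d-1}\log\ell . \]
(If $P_D(\tilde u)$ is non-empty, then $\tr A'>0$ by \eqref{eq:sum}.) We insert this into \eqref{eq:slice} and apply Jensen's inequality with \eqref{eq:mean1} and \eqref{eq:mean2}. The claim follows from \eqref{eq:count}, since $|\kappa_\ell|$ and $|\log(\theta+1/\ell)|$ are at most $C\log\ell$.
\end{proof}

\subsection{Passage to the hard-core system}

\begin{proof}[Proof of Theorem \ref{theo:closure}]
The lower bound is proved in Step 1 and the upper bound in Steps 2 to 4.

\smallskip\noindent
Step 1: Lower bound. Choose $\sigma$ and a symmetric $A$ with $\tr A=d$ and $|K_\ell(\sigma,A)|\ge\frac12e^{\ell^d\kappa_\ell}$. Call $i\in\Z^d$ a \emph{wall index} if one of its coordinates is divisible by $\ell$. There are at most $d\ell^{d-1}$ of them per period. By \eqref{eq:bounded} and Fubini's theorem we can fix the values at the wall indices so that the corresponding section of $K_\ell(\sigma,A)$ has volume at least $\exp(\ell^d\kappa_\ell-C\ell^{d-1}\log\ell)$.

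Let $u$ take these values on all walls, and choose its other values from the section, independently in each period cell. Let $\psi$ be any function supported on the walls with $|\psi|\le1/(2\ell)$. With $A':=A+I/\ell$ and $\delta':=\delta/(1+1/\ell)$ we set
\[ y:=x+\delta'(A'x+u+\psi). \]
All gaps of $A'x+u+\psi$ are non-negative, so $|y(i)-y(j)|\ge1$ on bonds by \eqref{eq:lin}. For all other pairs this follows from (T1), \eqref{eq:bounded} and $\delta\le\ell^{-200}$. Moreover $|y-(I+\delta'A')x|<\frac14$, so different labellings of the sites give disjoint sets of configurations. The volume available per period cell is at least
\[ \exp\big(\ell^d(d\log\delta+\kappa_\ell)-C\ell^{d-1}\log\ell\big). \]
Finally, $\det(I+\delta'A')\le(1+\delta)^d$ by the inequality of arithmetic and geometric means. The $N$ particles of all cells contained in a large cube therefore fit into a torus of volume $(1+o(1))Nv_\delta$. This proves the lower bound.

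\smallskip\noindent
Step 2: Selection of blocks. Let $\Lambda^d=Nv_\delta$ with $N$ large, and put
\[ r:=\ell L=\ell^{17},\qquad t:=\delta\ell r^d\le\delta\ell^{52}. \]
Let $Y$ be a packing of $N$ points in $\T_\Lambda$ and $Y'\supset Y$ a saturated packing. Since $0\le\E(Y')\le\E(Y)\le C\delta N$, at most $C\delta N$ points have been added. Call a point of $Y'$ \emph{bad} if it has been added or is not $t$-regular in $Y'$. By Theorem \ref{theo:garding}(i) there are at most $CN/(\ell r^d)$ bad points.

Divide $\T_\Lambda$ into equal cubes of side between $r$ and $2r$, and discard those whose centre is within distance $42r$ of a bad point. The discarded cubes contain at most $CN/\ell$ particles. On each remaining cube, $Y$ is $Cr^2t$-close to a tight packing by Proposition \ref{prop:meso}. Partition the indices of this tight packing into translates of $\mathcal B$. Keep the translates whose sites lie in the cube at distance at least $1$ from its boundary. The corresponding sets of $L^d$ particles are called \emph{blocks}. They are disjoint, and they miss at most $CLr^{d-1}$ particles per cube. Hence their number $n$ satisfies
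\begin{equation}\label{eq:n}
  (1-C/\ell)N\le nL^d\le N .
\end{equation}

\noindent
Step 3: Linearization on the blocks. Fix a $\delta$-net in the set of maps $x\mapsto Rx+q$ with $R\in O(d)$ and $q\in\T_\Lambda$. It can be chosen with at most $C\Lambda^d\delta^{-6}$ elements. The particles of the $k$-th block can be written as
\[ y_k(i)=\Phi_k\big(x_{\sigma^k}(i)+\delta u_k(i)\big),\qquad i\in\mathcal B, \]
with $\Phi_k$ in the net and $|u_k|\le C(\ell^{86}+L)$. There are at most $2^L$ relevant choices of $\sigma^k$. By \eqref{eq:lin} and the hard-core constraint,
\[ g_b(u_k)\ge-2\delta L^{12}\ge-1/\ell . \]
Thus $u_k':=u_k+x_{\sigma^k}/\ell$ has non-negative gaps, and $|u_k'|\le L^6$. Let $T_k$ be the sum of these gaps rounded up to an integer, and put $\theta_k:=T_k/(zL^d)$. Then $T_k<L^{10}$, $\theta_k\le L^7$ and
\[ u_k'\in K^{\rm free}(\sigma^k,\theta_k). \]
All particles in blocks are $t$-regular, and $\E(Y')\le dv_c\delta N(1+C\delta)$. By the first inequality in \eqref{eq:lin} and Theorem \ref{theo:garding}(ii), we get $\sum_kT_k\le zN(1+C/\ell)$. In view of \eqref{eq:n} this gives
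\begin{equation}\label{eq:theta}
  \frac1n\sum_k\theta_k\le1+\frac C\ell .
\end{equation}
It is here that the sharp constant in Theorem \ref{theo:garding} is needed.

\smallskip\noindent
Step 4: Counting. Fix $n$ and the data $(\sigma^k,\Phi_k,T_k)_{k\le n}$ subject to \eqref{eq:theta}. By Proposition \ref{prop:free} and Jensen's inequality, the positions of the particles in the blocks range over a set of volume at most
\[ \prod_k\delta^{dL^d}|K^{\rm free}(\sigma^k,\theta_k)|\le\exp\Big(nL^d\Big(d\log\delta+\kappa_\ell+C\,\frac{\log\ell}\ell\Big)\Big)=:V_n . \]
The other $m:=N-nL^d$ particles are allowed to be anywhere. There are $N!/m!$ ways of assigning labels to the sites of the blocks. Permuting the blocks, we see that every configuration is obtained at least $n!$ times. Therefore
\[ Z(N,\Lambda)\le\sum_{n\text{ as in }\eqref{eq:n}}\frac{\Lambda^{dm}}{m!}\cdot\frac{\big(C\Lambda^d\delta^{-6}\,2^LL^{10}\big)^n}{n!}\cdot V_n . \]
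We use $k!\ge(k/e)^k$. As $m\le CN/\ell$, the first factor is at most $\exp(CN\ell^{-1}\log\ell)$. The second is at most $\exp(Cn(L+|\log\delta|))\le\exp(CN\ell^{-1}|\log\delta|)$. Replacing $nL^d$ by $N$ in $V_n$ changes its logarithm by at most $CN\ell^{-1}|\log\delta|$. The sum has at most $N$ terms, so letting $N\to\infty$ proves the upper bound.
\end{proof}

\section{Applications at close packing}\label{sec:appl}

\subsection{Commutability of the two limits}

Theorem \ref{theo:closure} does not presuppose that either of the remaining limits exists. It yields both.

\begin{theo}[Commutability]\label{theo:commute}
Let $d\in\{2,3\}$. The limit $\kappa:=\lim_{\ell\to\infty}\kappa_\ell$ exists and is finite, and $|\kappa_\ell-\kappa|\le C\ell^{-1}\log\ell$ for $\ell\ge2$. For all sufficiently small $\delta>0$,
\[ \big|s(v_\delta)-d\log\delta-\kappa\big|\le C\delta^{1/200}|\log\delta| . \]
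\end{theo}

\begin{proof}
Let $\ell_0\le\ell\le\ell'\le2\ell$. Theorem \ref{theo:closure} with $\delta=(2\ell)^{-200}$ applies to both $\ell$ and $\ell'$ and gives $|\kappa_\ell-\kappa_{\ell'}|\le C\ell^{-1}\log\ell$. Summation over dyadic scales proves the first assertion. For the second, apply Theorem \ref{theo:closure} with $\ell=\lfloor\delta^{-1/200}\rfloor$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item For $d=2$ the supremum defining $\kappa_\ell$ is attained at $A=I$. Indeed, $|K_\ell(\sigma,A)|$ is log-concave in $A$ and invariant under conjugation of $A$ by the rotation through $60^\circ$. So $\kappa$ is the specific entropy of the polytope of \cite{SW,SS} for the triangular lattice.
\item For $d=3$ the theorem identifies the constant term with a maximum over stackings, but does not tell which stacking is optimal. Computations favour the face-centred cubic one \cite{MH,RS,Elser}. We also make no claim about long-range order, and the exponent $1/200$ has not been optimized.
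\end{enumerate}
\end{remark}

\subsection{The equation of state}

\begin{theo}[Free-volume law]\label{theo:eos}
Let $d\in\{2,3\}$, $\rho=1/v$ and $\rho_c=1/v_c$, and let $p/k_BT$ be any number between the one-sided derivatives of $s$ at $v$. Then, as $\rho\nearrow\rho_c$,
\[ \frac p{\rho\,k_BT}=\frac d{1-\rho/\rho_c}\Big(1+O\big((1-\rho/\rho_c)^{1/402}\big)\Big). \]
\end{theo}

\begin{proof}
Write $v=v_c+\omega$. By Theorem \ref{theo:commute},
\[ s(v_c+\omega)=d\log\omega+\kappa-d\log(dv_c)+O(\omega^{1/201}). \]
Let $\eta:=\omega^{1/402}$. By concavity, $p/k_BT$ lies between the difference quotients of $s$ over $[v,v+\eta\omega]$ and over $[v-\eta\omega,v]$. Both equal $\frac d\omega(1+O(\eta))$. It remains to note that $\omega/v=1-\rho/\rho_c$.
\end{proof}

\section{A G\r{a}rding inequality for discs and spheres}\label{sec:garding}

We now prove Theorem \ref{theo:garding} and Proposition \ref{prop:meso}. If $y$ is $t$-regular with $t$ small, the points of $Y$ near $y$ are in bijection with the sites of a tight packing. The convex hulls of the sets of points corresponding to tiles form a tiling near $y$ by slightly perturbed regular polytopes, which we call \emph{perturbed tiles}. The \emph{gap} of an edge is its length minus $1$.

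\subsection{The sharp constant}

\begin{proof}[Proof of Theorem \ref{theo:garding}(ii)]
Step 1: Discs. A Delaunay triangulation of $Y$ has $2\#Y$ triangles $\Pi$, so
\[ \E(Y)=\sum_\Pi\big(|\Pi|-\sqrt3/4\big). \]
As in \cite{CW}, every term is non-negative. Indeed, the sides are at least $1$ and, by saturation, the circumradius is at most $1$. So the largest angle lies between $60^\circ$ and $120^\circ$.

A perturbed tile at a $t$-regular point is a Delaunay triangle, since its circumdisc contains no further point of $Y$. By Taylor's formula, its term is at least $(1-Ct)\sqrt3/6$ times the sum of its three gaps. Each pair in (ii) is an edge of two such triangles, and $2\cdot\sqrt3/6=dv_c/z$.

\smallskip\noindent
Step 2: Spheres, decomposition of the excess. We use the Marchal cells and the notation of Theorem \ref{theo:marchal}. Summing $\gamma$ over the cells $\mathcal C$ of a period, and using part (i) of that theorem and $m_1-12m_2=v_c$, we get
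\begin{equation}\label{eq:decomp}
  \E(Y)=\sum_{\mathcal C}\gamma(\mathcal C)+m_2\sum_{y\in Y}\Big(12-\sum_{y'\ne y}\phi(|y-y'|)\Big).
\end{equation}
We claim that, for $t_0$ small, every perturbed tile $\Pi$ having a $t$-regular vertex $y$ is a union of cells, up to null sets.

Consider a cell meeting $\Pi$, with the data $y_0,F_1,F_2,\omega,\omega_1,\omega_2$ of Theorem \ref{theo:marchal}(ii). By saturation, $|\omega-y|\le4$. In a tight packing, only the centres of tiles have four or more nearest sites. So the Voronoi vertex $\omega$ is close to the centre of a perturbed tile $\Pi'$, and the points of $Y$ nearest to $\omega$ are vertices of $\Pi'$. In particular, the face $F_1$ belongs to two vertices of $\Pi'$, and the edge $F_2$ to at least three.

If the two vertices span an edge of $\Pi'$, then $\omega_1$ is its midpoint. If the three vertices span a face of $\Pi'$, then $\omega_2$ is its circumcentre. In every other case, the set $F_1$ or $F_2$ in question belongs to two opposite vertices of an octahedron $\Pi'$, and so lies close to the centre of $\Pi'$. Hence $\omega_1,\omega_2\in\Pi'$ in all cases. By convexity the cell is contained in $\Pi'$, which proves the claim.

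The edges of the cells in $\Pi$ have lengths close to $1$ or to $\sqrt2$. None of them is critical, and $\phi$ vanishes on those of the second kind. Volumes and angles add up, so $\sum_{\mathcal C\subset\Pi}\gamma(\mathcal C)=\gamma(\Pi)$, where $\gamma(\Pi)$ is defined by \eqref{eq:gamma} with the vertices and edges of $\Pi$. By Theorem \ref{theo:marchal}(iii) and (iv), we may drop from \eqref{eq:decomp} all cells outside these tiles and all points that are not $t$-regular. Thus
\begin{equation}\label{eq:drop}
  \E(Y)\ge\sum_\Pi\gamma(\Pi)+\frac{m_2}{0.26}\sum_{y\ t\text{-regular}}\ \sum_{1\le|y-y'|<1.1}\big(|y-y'|-1\big).
\end{equation}

\noindent
Step 3: Spheres, expansion. A regular tetrahedron or octahedron $\Pi_0$ is infinitesimally rigid and has $3V-6$ edges, where $V$ is the number of vertices. By the inverse function theorem, $\gamma(\Pi)$ is therefore a smooth function of the $k\in\{6,12\}$ gaps of $\Pi$; here we use that $\phi$ is affine on $[1,1.26]$. It vanishes at $\Pi_0$. By symmetry all its first partial derivatives at $\Pi_0$ are equal, and testing with a dilation shows that their value is
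\[ c(\Pi_0)=\frac{3|\Pi_0|}k-\frac{m_2}{0.26}\cdot\frac{\vartheta(\Pi_0)}\pi , \]
where $\vartheta$ is the dihedral angle. This is about $0.0206$ for the tetrahedron and $0.0584$ for the octahedron, hence positive. So $\gamma(\Pi)$ is at least $(1-Ct)c(\Pi_0)$ times the sum of the gaps of $\Pi$.

Each pair in (ii) is an edge of two tetrahedra and two octahedra, whose regular dihedral angles add up to $2\pi$. It also occurs twice in the last sum of \eqref{eq:drop}. Up to the factor $1-Ct$, its gap therefore has in \eqref{eq:drop} at least the coefficient
\[ 2\cdot\frac36\cdot\frac{\sqrt2}{12}+2\cdot\frac3{12}\cdot\frac{\sqrt2}3-\frac{2m_2}{0.26}+\frac{2m_2}{0.26}=\frac{\sqrt2}4=\frac{dv_c}z . \qedhere \]
\end{proof}

\subsection{The number of defects}

\begin{lemma}\label{lem:defects}
For all $R,\eta>0$ there is $C(R,\eta)$ with the following property. In every saturated packing $Y\subset\T_\Lambda$ there are at most $C(R,\eta)\E(Y)$ points $y$ such that $Y$ is not $\eta$-close to a tight packing on $B(y,R)$.
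\end{lemma}

\begin{proof}
Call $y$ \emph{$\eta'$-good} if $2z$ points of $Y$ form around $y$, up to an error $\eta'$, the kissing configuration of a tight packing. Theorems \ref{theo:FT} and \ref{theo:hales} bound $\E(Y)$ from below by a sum of non-negative contributions of the points. By compactness and the equality cases in these theorems, a point that is not $\eta'$-good contributes at least some $c(\eta')>0$.

It thus suffices to find $R'$ and $\eta'$ such that $Y$ is $\eta$-close to a tight packing on $B(y,R)$ whenever all points in $B(y,R')$ are $\eta'$-good. If there were none, we could pass to a local limit of counterexamples with $R'\to\infty$ and $\eta'\to0$. In the limit packing every point has the kissing configuration of a tight packing. Such a packing is tight: this is clear for $d=2$ and shown in \cite[Section 1.3]{H12} for $d=3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:garding}(i)]
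Fix $R$ so large that, for every site $x$ of a tight packing, the sites in $B(x,12)$ are contained in an index box of bounded side whose sites lie in $B(x,R-12)$. Only finitely many shapes of such boxes occur. Fix a small $\eta\le t_0$.

Suppose that $Y$ is $\eta$-close to a tight packing on $B(y,R)$. Let $\tau(y)$ be the sum of the gaps of the pairs corresponding to the bonds of the box around $y$. By the second part of Lemma \ref{lem:rigid}, $y$ is $C\tau(y)$-regular. The pairs in question consist of $t_0$-regular points, and each is counted for a bounded number of points $y$. So $\sum_y\tau(y)\le C\E(Y)$ by part (ii). The claim follows from Markov's inequality and Lemma \ref{lem:defects}.
\end{proof}

\subsection{From local to mesoscopic order}

\begin{proof}[Proof of Proposition \ref{prop:meso}]
Step 1: An exact model. For $y\in Y\cap B(q,21r)$ let $\xi_y$ map each point of $Y\cap B(y,10)$ to the nearest site of a tight packing that is $t$-close to $Y$ on this ball. The non-empty sets $U_y:=B(y,2)\cap B(q,20r)$ form a convex open cover of $B(q,20r)$.

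Suppose $U_y\cap U_{y'}\ne\emptyset$. On their common domain, which contains $Y\cap B(y,6)$, the maps $\xi_y$ and $\xi_{y'}$ produce distances that differ by at most $4t$. By (T1) these distances are equal. Hence $\xi_y=\Phi_{yy'}\circ\xi_{y'}$ there for a unique isometry $\Phi_{yy'}$, and this isometry moves the points of $B(y,10)$ by at most $Ct$. By uniqueness, the $\Phi_{yy'}$ satisfy the cocycle condition.

The nerve of the cover is simply connected, so there are isometries $\Phi_y$ with $\Phi_y\circ\Phi_{yy'}=\Phi_{y'}$. We normalize $\Phi_y$ to be the identity for a point $y$ nearest to $q$, and set $\xi(y):=\Phi_y(\xi_y(y))$. Composing along chains of length at most $Cr$, we get $|\xi(y)-y|\le Cr^2t$. The image $X^*$ of $\xi$ is therefore $Cr^2t$-close to $Y$ on $B(q,19r)$. Within distance $3$ of each of its points in this ball, $X^*$ coincides with some tight packing. It remains to show that $X^*$ coincides with a single tight packing on $B(q,r+1)$.

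\smallskip\noindent
Step 2: Identification. This is a finite version of the argument in \cite[Section 1.3]{H12}. Suppose first that $d=2$, or that all points of $X^*$ in $B(q,2r)$ are of fcc type. By (T3), touching points then have the same kissing configuration. Following paths of bonds, we see that $X^*$ contains all sites of a translated lattice in $B(q,r+2)$. There is no room for further points in $B(q,r+1)$.

Otherwise there is a point of hcp type in $B(q,2r)$. Its kissing configuration contains exactly one regular hexagon. By (T3), the six points of this hexagon are of hcp type and have their hexagons in the same plane. Hence $X^*$ contains a disc of radius $15r$ of a triangular layer around this point.

A point of either type that is surrounded by a regular hexagon has, on each side of its plane, three neighbours over alternate triangles. Adjacent points of a layer must use triangles of the same orientation, for otherwise two points would have distance $1/\sqrt3$. So a disc of a layer is flanked on both sides by discs of triangular layers in Barlow position, whose radius is smaller by at most $2$. Repeating this $\lfloor5r\rfloor$ times on each side, we stay inside $B(q,19r)$ and obtain a piece of a Barlow packing that fills $B(q,r+2)$. Again there is no room for further points in $B(q,r+1)$.
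\end{proof}

\appendix
\section{Appendix}

\subsection{Results on densest packings}

We quote three theorems, rescaled to balls of diameter $1$ and, where convenient, specialized to periodic packings.

\begin{theo}[Fejes T\'oth \cite{FT}]\label{theo:FT}
Every Voronoi cell of a planar packing has area at least $\sqrt3/2$. Equality holds only for the regular hexagon circumscribed about the disc.
\end{theo}

\begin{theo}[Hales {\cite[Section 1, in particular Theorem 1.7]{H05}}]\label{theo:hales}
There are a compact space of \emph{decomposition stars}, a continuous function $S$ on it and a constant $c_*>0$ with the following properties. Each point $y$ of a saturated packing $Y\subset\R^3$ has a star $D(y,Y)$. It records the relative positions of the nearby points of $Y$, and convergence of stars entails convergence of these positions. For $Y\subset\T_\Lambda$,
\[ \E(Y)\ge c_*\sum_{y\in Y}\big(\max S-S(D(y,Y))\big). \]
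If $S$ is maximal at a star, then the points at distance at most $1.255$ from its centre form a kissing configuration of fcc or hcp type.
\end{theo}

The displayed inequality is the negligibility of the correction to the Voronoi volumes in \cite{H05}, averaged over a periodic packing.

The third result concerns the cells introduced by Marchal \cite{Marchal}. The \emph{vertices} of a cell $\mathcal C$ are the points of $Y$ in it, and its \emph{edges} are the pairs of vertices. Let $\phi(r):=\max\{1.26-r,0\}/0.26$ and
\begin{equation}\label{eq:gamma}
  \gamma(\mathcal C):=|\mathcal C|-\frac{m_1}{4\pi}\sum_{\text{vertices }y}\operatorname{sol}(\mathcal C,y)+\frac{m_2}\pi\sum_{\text{edges }\{y,y'\}}\operatorname{dih}(\mathcal C,\{y,y'\})\,\phi(|y-y'|),
\end{equation}
where $\operatorname{sol}$ and $\operatorname{dih}$ denote solid and dihedral angles. The constants $m_1\approx1.0121$ and $m_2\approx0.02541$ are such that $\gamma$ vanishes on the regular tetrahedron and octahedron of edge $1$. They satisfy $m_1-12m_2=1/\sqrt2$. An edge is \emph{critical} if its length lies in a certain fixed interval contained in $[1.23,1.33]$.

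\begin{theo}[Hales {\cite[Sections 6.2--6.4 and Chapter 8]{H12}}, see also \cite{H17}]\label{theo:marchal}
The Marchal cells of a saturated packing $Y\subset\T_\Lambda$, $d=3$, have the following properties.
\begin{itemize}
\item[(i)] They partition space up to null sets. Their solid angles at a point of $Y$ add up to $4\pi$. Their dihedral angles along a pair of points at distance at most $1.26$ add up to $2\pi$.
\item[(ii)] Each cell is associated with a point $y_0\in Y$, a face $F_1$ of its Voronoi cell, an edge $F_2$ of $F_1$ and a vertex $\omega$ of $F_2$. Let $\omega_1$ be the point of $F_1$ nearest to $y_0$, and $\omega_2$ the point of $F_2$ nearest to $\omega_1$. The cell lies in the convex hull of $\omega_1$, $\omega_2$, $\omega$ and the points of $Y$ nearest to $\omega$.
\item[(iii)] A cell without critical edges has $\gamma\ge0$. The sum of $\gamma$ over all cells with a critical edge is non-negative.
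\item[(iv)] $\sum_{y'\ne y}\phi(|y-y'|)\le12$ for every $y\in Y$.
\end{itemize}
\end{theo}

Part (ii) is read off from the definition of the cells. The second statement in (iii) is the cell cluster inequality, summed over the critical edges of a period. Part (iv) is the local annulus inequality.

\subsection{Auxiliary results}

\begin{lemma}[Rigidity of boxes]\label{lem:rigid}
Let $Q$ be an index box of side $H\ge1$, and let $\sigma$ be any stacking. For every $u:Q\to\R^d$ there is an infinitesimal rigid motion $r$ with
\[ \max_Q|u-r|\le CH\sum_{b\subset Q}|g_b(u)| . \]
Moreover, there are $\eta,C'>0$, depending only on $H$, such that for every $y:Q\to\R^d$ with $|y-x|\le\eta$ there is an isometry $\Phi$ with
\[ \max_Q|y-\Phi\circ x|\le C'\sum_{\{i,j\}\subset Q\text{ bond}}\big||y(i)-y(j)|-1\big| . \]
\end{lemma}

\begin{proof}
Simplices are infinitesimally rigid, and so is the octahedron by Dehn's theorem \cite{Dehn}. By (T1), the same holds for each index cube. On each cube, $u$ therefore differs from an infinitesimal rigid motion by at most $C$ times the sum of the moduli of its gaps there. Two adjacent cubes share a face, and an infinitesimal rigid motion is determined by its values on a face. So on all of $Q$ the two motions differ by at most $CH$ times the corresponding sum for the two cubes. Summation along a path of cubes gives the first estimate.

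For the second, let $\Phi$ minimize $\sum_Q|y-\Phi\circ x|^2$ and put $u:=\Phi^{-1}\circ y-x$. Then $u$ is small and orthogonal to the infinitesimal rigid motions. By the first estimate and \eqref{eq:lin}, $\max|u|$ is bounded by a constant times the sum in the claim plus a constant times $\max|u|^2$. The last term can be absorbed.
\end{proof}

The last lemma is due to Spingarn \cite{Spingarn}. We include the short proof.

\begin{lemma}\label{lem:section}
Let $K\subset\R^k\times\R^m$ be a convex body with centroid $(\bar p,\bar q)$, and let $K'$ be its projection onto $\R^k$. Then $|K|\le|K'|\cdot|\{q:(\bar p,q)\in K\}|$.
\end{lemma}

\begin{proof}
The function $f(p):=|\{q:(p,q)\in K\}|$ is log-concave, and the probability density $f/|K|$ on $K'$ has barycentre $\bar p$. Applying Jensen's inequality to $\log f$ and then to $t\mapsto t\log t$, we get
\[ \log f(\bar p)\ge\frac1{|K|}\int_{K'}f\log f\,dp\ge\log\frac{|K|}{|K'|}. \qedhere \]
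\end{proof}

\end{document}
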